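\documentclass[tbtags,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\RSK}{RSK}
\DeclareMathOperator{\Tab}{Tab}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ev}{ev}

\title[RSK on Ferrers shapes via Schensted's theorem]
{RSK and keys on Ferrers shapes via Schensted's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a matrix of nonnegative integers and let $(P,Q)$ be its image under the Robinson--Schensted--Knuth correspondence.
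Pena showed that $A$ is supported on a given Ferrers diagram exactly when the right keys of $P$ and $Q$ satisfy an explicit entrywise inequality.
We give a short proof of this theorem.
It consists in adjoining one long antidiagonal to $A$ and measuring a longest decreasing subword in two ways, using Schensted's theorem and the symmetry of RSK.

The computation yields a stronger statement: a formula, in terms of the two right keys, for the length of the longest antidiagonal of $A$ in any southeast corner.
Both implications of the theorem follow by asking when this length is zero.
The characterization for skew Ferrers diagrams and the associated Cauchy identities are then deduced.
\end{abstract}

\maketitle

\section{Introduction}

The Robinson--Schensted--Knuth correspondence turns an $n\times m$ matrix $A$ of nonnegative integers into a pair $(P,Q)$ of semistandard tableaux of equal shape, and thereby proves the Cauchy identity \cite{Knuth,Fulton}
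\[
\prod_{i,j}\frac1{1-x_iy_j}=\sum_\nu s_\nu(x)s_\nu(y).
\]
To expand the same product taken over a Ferrers diagram $\lambda$, one has to recognize from $(P,Q)$ whether $A$ vanishes outside $\lambda$.
The answer involves the right keys $K_+(P)$ and $K_+(Q)$ of Lascoux and Sch\"utzenberger \cite{LS}.

Lascoux settled the staircase by means of double crystal graphs \cite{Lascoux}, and Fu and Lascoux derived the resulting identity with divided differences \cite{FL}.
Azenhas and Emami \cite{AE} handled truncated staircases through Mason's insertion for skyline fillings \cite{Mason}.
Crystal-theoretic proofs are due to Choi and Kwon \cite{CK} and to Azenhas, Gobet, and Lecouvey \cite{AGL}, and a proof for the staircase by ordinary row insertion is due to Lapointe and Pena \cite{LP}.

For general $\lambda$, the expansion in Demazure atoms and key polynomials
\begin{equation}\label{EqCauchy}
\prod_{(i,j)\in\lambda}\frac1{1-x_iy_j}
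=\sum_{\alpha\in\Comp(\lambda)}\hat K_\alpha(x)K_{\alpha^\lambda}(y)
\end{equation}
was found by Feigin, Khoroshkin, and Makedonskyi \cite{FKM} and reproved in \cite{KM}, in both cases through representation theory.
The work closest to ours is that of Pena \cite{Pena}, who determined the RSK image of the matrices supported on $\lambda$ and deduced \eqref{EqCauchy} together with a skew analogue.
That proof extends the method of \cite{LP}: it inserts one biletter at a time and checks, case by case, that the key inequalities are preserved and that their failure is preserved too.

The purpose of this article is to replace that induction by a single computation.
Let $p_1<\dots<p_c$ and $q_1<\dots<q_c$ be the $r$-th columns of $K_+(P)$ and $K_+(Q)$, and pair them in opposite orders to form the set of cells
\[
D_r^+=\{(q_c,p_1),(q_{c-1},p_2),\dots,(q_1,p_c)\}.
\]
Pena's theorem amounts to saying that $A$ is supported on $\lambda$ if and only if every $D_r^+$ lies in $\lambda$.
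Call a sequence of cells an \emph{antidiagonal} if its row indices strictly increase and its column indices strictly decrease.
Let $\delta_{a,b}(A)$ be the greatest length of an antidiagonal of nonzero entries of $A$ in the corner $R_{a,b}=\{(i,j):i\ge a,\ j\ge b\}$.
We prove that
\begin{equation}\label{EqCornerIntro}
\delta_{a,b}(A)=\max_{r\ge1}\,|D_r^+\cap R_{a,b}|.
\end{equation}
The theorem follows because the complement of $\lambda$ is a union of corners.

To obtain \eqref{EqCornerIntro}, we adjoin to $A$ a long antidiagonal, placed between rows $a-1$ and $a$ and to the right of all the columns.
This is the familiar device of forcing a longest subsequence through a prescribed place.
By the symmetry of RSK, the tableau $P$ merely acquires a vertical strip of new letters, whose position is found by inserting a decreasing word into $Q$.
One application of Schensted's theorem locates the strip, and a second gives the formula.

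Our proof relies only on the textbook facts listed in Section~\ref{SecPrelim}.
The link between right keys and decreasing subwords (Lemma~\ref{LemKey}) is due to Lapointe and Pena \cite{LP}.
The formulation of the theorem, the strictification of bounds, and the passage to skew shapes by rotation are due to Pena \cite{Pena}, whose notation we keep.
Everything that we need from these two papers is proved here.

Section~\ref{SecPrelim} fixes conventions on insertion and keys.
Section~\ref{SecMain} states the theorem, proves \eqref{EqCornerIntro}, and derives the theorem and \eqref{EqCauchy} from it.
Section~\ref{SecSkew} treats skew diagrams, and Section~\ref{SecComparison} discusses special cases and earlier proofs.

\section{Preliminaries}\label{SecPrelim}

We write $\mathbb N=\{0,1,2,\dots\}$ and $[n]=\{1,\dots,n\}$, and we draw diagrams in English notation.
Letters are real numbers, and \emph{decreasing} always means strictly decreasing.

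\subsection{Tableaux, words, and insertion}

All tableaux are semistandard, and $\Tab_{[n]}(\nu)$ is the set of those with shape $\nu$ and entries in $[n]$.
Fillings of the same shape are compared entrywise.
The word $w(T)$ of a tableau or skew tableau $T$ is read by \emph{columns}, from left to right, each column from bottom to top.
For $r\ge1$, let $T_r$ be the tableau, possibly empty, formed by the columns $r,r+1,\dots$ of $T$.
Knuth equivalence $\equiv$ is generated by
\[
yxz\equiv yzx\quad(x<y\le z),\qquad xzy\equiv zxy\quad(x\le y<z).
\]
We write $T\leftarrow u$ for the result of row inserting the letters of a word $u$ into $T$, from left to right.

A matrix $A\in\mathbb N^{n\times m}$ is identified with the lexicographically ordered biword containing $A_{ij}$ copies of $\binom ij$, and $\supp(A)=\{(i,j):A_{ij}\ne0\}$.
In $\RSK(A)=(P,Q)$, the tableau $P$ is obtained by inserting the bottom word and $Q$ records the top letters.
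This is a bijection onto $\bigcup_\nu\Tab_{[m]}(\nu)\times\Tab_{[n]}(\nu)$.
We use the following classical facts.

\begin{enumerate}
\item[(F1)] Every word is Knuth equivalent to $w(T)$ for exactly one tableau $T$, namely its insertion tableau \cite[Chapter~2]{Fulton}.
\item[(F2)] An insertion path moves weakly left from each row to the next. When a decreasing word is inserted, each new cell lies strictly below and weakly to the left of the preceding one \cite[Section~1.1]{Fulton}.
\item[(F3)] \emph{Schensted's theorem.} The greatest length of a decreasing subword of a word is the length of the first column of its insertion tableau \cite{Schensted}, \cite[Section~3.1]{Fulton}.
\item[(F4)] \emph{Symmetry.} Transposing a matrix exchanges $P$ and $Q$ \cite{Knuth}, \cite[Section~4.1]{Fulton}.
\end{enumerate}

For a word $u$, put
\[
d_b(u)=\text{the greatest length of a decreasing subword of $u$ with all letters}\ge b,
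\]
and set $d_b(T)=d_b(w(T))$.
Erasing the letters smaller than $b$ from an elementary Knuth relation either leaves it intact or makes its two sides equal.
Hence, by (F1) and (F3),
\begin{equation}\label{EqInvariance}
u\equiv u'\quad\Longrightarrow\quad d_b(u)=d_b(u').
\end{equation}

\subsection{Keys and decreasing subwords}

A \emph{key} is a tableau in which each column contains the entries of the next one.
The keys with entries in $[n]$ are the tableaux $K(\alpha)$, for $\alpha\in\mathbb N^n$, where column $r$ of $K(\alpha)$ is $\{i:\alpha_i\ge r\}$.
The shape of $K(\alpha)$ is denoted by $\alpha^+$.

We use the classical definition of the keys of a tableau $T$ \cite{LS}, \cite[Appendix~A.5]{Fulton}.
Every skew diagram whose column lengths are a rearrangement of those of $T$ carries a unique skew tableau $S$ with $w(S)\equiv w(T)$.
We call $S$ a \emph{frank form} of $T$.
Given $T$, the last column of a frank form depends only on its length, and so does the first column.
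The \emph{right key} $K_+(T)$ is the key of the same shape as $T$ made of these last columns.
The \emph{left key} $K_-(T)$ is made in the same way of the first columns.

Writing $x^T$ for the product of the $x_i$ over the entries $i$ of $T$, the Demazure atoms and key polynomials are given by \cite{LS}
\begin{equation}\label{EqAtoms}
\hat K_\alpha(x)=\sum_{K_+(T)=K(\alpha)}x^T,
\qquad
K_\alpha(x)=\sum_{K_+(T)\le K(\alpha)}x^T,
\end{equation}
where $T$ runs over $\Tab_{[n]}(\alpha^+)$.

The next lemma is a counting form of \cite[Proposition~27]{LP}.

\begin{lemma}\label{LemKey}
Column $r$ of $K_+(T)$ has exactly $d_b(T_r)$ entries that are at least $b$.
\end{lemma}

\begin{proof}
We may assume that $T_r$ is nonempty.
Let $U$ be the frank form of $T_r$ on the diagram of $T_r$ rotated by $180^\circ$.
Placing $U$ northeast of the first $r-1$ columns of $T$ gives a frank form of $T$.
Thus the last column $C$ of $U$ is column $r$ of $K_+(T)$.

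Every row of $U$ ends in $C$.
A decreasing subword of $w(U)$ takes at most one letter from each row, and if that letter is at least $b$, then so is the entry of $C$ in that row.
Since $w(C)$ is itself decreasing, $d_b(U)$ is the number of entries of $C$ that are at least $b$.
Finally, $d_b(U)=d_b(T_r)$ by \eqref{EqInvariance}.
\end{proof}

\subsection{Evacuation}

This subsection is needed only for skew shapes.
For a word $u$ in $[k]$, let $u^*$ be obtained by reversing $u$ and replacing each letter $i$ by $k+1-i$.
This operation respects Knuth equivalence.
The evacuation $\ev_k(T)$ is the insertion tableau of $w(T)^*$, and it has the same shape as $T$.

\begin{enumerate}
\item[(F5)] If $\RSK(A)=(P,Q)$ and $A^\circ$ is $A$ rotated by $180^\circ$, then $\RSK(A^\circ)=(\ev_m(P),\ev_n(Q))$ \cite[Appendix~A.1]{Fulton}.
\end{enumerate}

Rotating a frank form $S$ of $T$ by $180^\circ$ and complementing its letters produces a skew tableau with word $w(S)^*$, which is a frank form of $\ev_k(T)$.
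The first column becomes the last.
Therefore, with $\omega$ denoting the reversal of a composition,
\begin{equation}\label{EqEvKeys}
K_-(T)=K(\alpha)\quad\Longrightarrow\quad K_+(\ev_k(T))=K(\omega\alpha).
\end{equation}

\section{Corner antidiagonals and restricted RSK}\label{SecMain}

Fix a partition $\lambda$ with $m\ge\lambda_1\ge\dots\ge\lambda_n\ge0$, identified with the set of cells $(i,j)\in[n]\times[m]$ such that $j\le\lambda_i$.
Repeated parts and zero parts are allowed.

\subsection{Bounds and $\lambda$-admissible pairs}

We begin with the definitions from \cite{Pena} that are needed to state the theorem.

\begin{definition}
For $\alpha\in\mathbb N^n$, the filling $B_+^\lambda(\alpha)$ is obtained from $K(\alpha)$ by replacing each column $q_1<\dots<q_c$ with $\lambda_{q_c}\le\dots\le\lambda_{q_1}$, both read from top to bottom.

The \emph{strictification} of a sequence of integers $g=(g_1\ge\dots\ge g_c)$ is the decreasing sequence $\str(g)=(f_1,\dots,f_c)$ with $f_1=g_1$ and $f_s=\min\{g_s,f_{s-1}-1\}$.
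Applying it to each column of $B_+^\lambda(\alpha)$, read from bottom to top, gives a filling $\str(B_+^\lambda(\alpha))$.
Let $\Comp(\lambda)$ be the set of $\alpha\in\mathbb N^n$ for which all entries of this filling are positive.
\end{definition}

Set
\begin{align*}
\mathcal S(\alpha)&=\{Q\in\Tab_{[n]}(\alpha^+):K_+(Q)=K(\alpha)\},\\
\mathcal S^\lambda(\alpha)&=\{P\in\Tab_{[m]}(\alpha^+):K_+(P)\le B_+^\lambda(\alpha)\},
\end{align*}
and
\[
\mathcal B_\lambda=\{A\in\mathbb N^{n\times m}:\supp(A)\subseteq\lambda\},
\qquad
\mathcal G_\lambda=\bigcup_{\alpha\in\Comp(\lambda)}\mathcal S^\lambda(\alpha)\times\mathcal S(\alpha).
\]
The pairs in $\mathcal G_\lambda$ are called \emph{$\lambda$-admissible}.

\begin{theorem}[Pena {\cite[Section~3.2]{Pena}}]\label{ThmMain}
RSK maps $\mathcal B_\lambda$ bijectively onto $\mathcal G_\lambda$.
\end{theorem}

The proof is completed in Section~\ref{SecConsequences}.
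First we restate admissibility as a containment of cells.

\begin{definition}
Let $P$ and $Q$ have the same shape, and let $p_1<\dots<p_c$ and $q_1<\dots<q_c$ be the $r$-th columns of $K_+(P)$ and $K_+(Q)$.
Put
\[
D_r^+=D_r^+(P,Q)=\{(q_{c+1-s},p_s):1\le s\le c\}.
\]
This set is empty when $r$ exceeds the number of columns.
\end{definition}

By induction on the index $s$, a decreasing integer sequence is termwise at most $g$ if and only if it is termwise at most $\str(g)$.
Hence
\begin{equation}\label{EqStr}
K_+(P)\le B_+^\lambda(\alpha)\quad\Longleftrightarrow\quad K_+(P)\le\str(B_+^\lambda(\alpha)).
\end{equation}
In particular, $\mathcal S^\lambda(\alpha)$ is empty for $\alpha\notin\Comp(\lambda)$, so the union defining $\mathcal G_\lambda$ may be taken over all of $\mathbb N^n$.
When $K_+(Q)=K(\alpha)$, the left side of \eqref{EqStr} says that $p_s\le\lambda_{q_{c+1-s}}$ for every $s$ and in every column.
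Thus
\begin{equation}\label{EqAdmissible}
(P,Q)\in\mathcal G_\lambda\quad\Longleftrightarrow\quad D_r^+\subseteq\lambda\ \text{ for all }r\ge1.
\end{equation}

\subsection{Adjoining a long antidiagonal}\label{SecCore}

Let $A\in\mathbb N^{n\times m}$ be arbitrary and let $\RSK(A)=(P,Q)$.
Denote by $c_r$ the length of column $r$ of $P$ and $Q$, so that $c_r=0$ for large $r$.
Fix $(a,b)\in[n]\times[m]$, an integer $N\ge\max\{m,n\}$, and a word
\[
z=z_1\cdots z_N\qquad\text{with}\qquad a>z_1>\dots>z_N>a-1.
\]

\begin{lemma}\label{LemStrip}
For every $r\ge1$, the number of new cells of $Q\leftarrow z$ in columns $1,\dots,r$ is
\[
e_r=N+d_a(Q_r)-c_r.
\]
\end{lemma}

\begin{proof}
Compare the insertions of a letter $x$ into a tableau $T$ and into $T_r$, numbering the columns of $T_r$ as in $T$.
A letter that lands in column $s$ of a row of $T$ lands in column $\max\{s,r\}$ of the same row of $T_r$.
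Since paths move weakly left, there are two possibilities.
Either the two paths coincide and end to the right of column $r$, in which case $(T\leftarrow x)_r=T_r\leftarrow x$, or both end in a column $\le r$.

Consequently, the first letter of $z$ that creates a cell in a column $\le r$, if there is one, is the same for $Q$ and for $Q_r$.
By (F2), every later letter then does so too, in both tableaux.
Hence $e_r$ is the amount by which the first column of $Q_r$ grows in $Q_r\leftarrow z$.

By (F3), the final length of that column is the greatest length of a decreasing subword of $w(Q_r)z$.
A decreasing subword that meets $z$ can take from $w(Q_r)$ only letters $\ge a$, and the longest such subword has length $d_a(Q_r)+N$.
One that avoids $z$ has length at most $n\le N$.
So $c_r+e_r=d_a(Q_r)+N$.
\end{proof}

\begin{proposition}[Corner formula]\label{PropCorner}
The greatest length of an antidiagonal in $\supp(A)\cap R_{a,b}$ is
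\[
\delta_{a,b}(A)=\max_{r\ge1}\bigl(d_a(Q_r)+d_b(P_r)-c_r\bigr)=\max_{r\ge1}|D_r^+\cap R_{a,b}|.
\]
\end{proposition}

\begin{proof}
Adjoin to $A$ the biletters $\binom{z_t}{m+t}$ for $1\le t\le N$.
Call the resulting biword $\tilde A$, and let $\tilde P$ be its insertion tableau.
We refer to $m+1,\dots,m+N$ as the new letters and to $1,\dots,m$ as the old ones.
We compute $d_b(\tilde P)$ in two ways.

\smallskip\noindent\emph{From the biword.}
The bottom word of $\tilde A$ is
\[
u\,(m+N)\cdots(m+1)\,v,
\]
where $u$ comes from the rows $i<a$ of $A$ and $v$ from the rows $i\ge a$.
Each row contributes a weakly increasing factor, so $d_b(v)=\delta_{a,b}(A)$.
A decreasing subword that contains a new letter avoids $u$, and the longest such subword with letters $\ge b$ has length $N+d_b(v)$.
One without new letters has length at most $m\le N$.
By \eqref{EqInvariance},
\begin{equation}\label{EqFirst}
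d_b(\tilde P)=N+\delta_{a,b}(A).
\end{equation}

\smallskip\noindent\emph{From the tableau.}
The transposed biword of $\tilde A$ is that of $A$ followed by $\binom{m+1}{z_1},\dots,\binom{m+N}{z_N}$.
By (F4), applied to $A$ and to $\tilde A$, the tableau $\tilde P$ is therefore obtained from $P$ by writing $m+t$ in the $t$-th new cell of $Q\leftarrow z$.
By (F2), the new letters occur in $w(\tilde P)$ in decreasing order, and within each column they are read before the old letters.

It follows that the $e_r$ new letters in columns $\le r$, followed by any decreasing subword of $w(P_r)$, form a decreasing subword of $w(\tilde P)$.
Conversely, every decreasing subword of $w(\tilde P)$ is contained in one of these: take $r$ to be the column of its first old letter, or take $r$ large if it has none.
Hence
\begin{equation}\label{EqSecond}
d_b(\tilde P)=\max_{r\ge1}\bigl(e_r+d_b(P_r)\bigr).
\end{equation}
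Equations \eqref{EqFirst} and \eqref{EqSecond}, together with Lemma~\ref{LemStrip}, give the first equality of the proposition.

\smallskip
Now list the $c_r$ cells of $D_r^+$ from left to right.
By Lemma~\ref{LemKey}, those in rows $\ge a$ are the first $d_a(Q_r)$, and those in columns $\ge b$ are the last $d_b(P_r)$.
Thus
\[
|D_r^+\cap R_{a,b}|=\max\{0,\ d_a(Q_r)+d_b(P_r)-c_r\}.
\]
Since $d_a(Q_r)+d_b(P_r)-c_r=0$ for large $r$, the second equality follows.
\end{proof}

\begin{example}
Take $m=n=N=3$, $a=b=2$, and
\[
A=\begin{pmatrix}0&1&0\\1&0&0\\0&0&1\end{pmatrix},
\qquad
P=Q=\begin{array}{cc}1&3\\2\end{array},
\qquad
K_+(P)=K_+(Q)=\begin{array}{cc}1&3\\3\end{array}.
\]
The bottom word of $\tilde A$ is $2\,654\,13$, and
\[
Q\leftarrow z=\begin{array}{cc}1&z_3\\z_2&3\\z_1\\2\end{array},
\qquad
\tilde P=\begin{array}{cc}1&3\\2&\mathbf4\\\mathbf5\\\mathbf6\end{array}.
\]
Here $e_1=2$ and $e_2=3$.
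The subword $6543$ realizes both \eqref{EqFirst} and \eqref{EqSecond}, the latter with $r=2$.
Accordingly, $D_1^+=\{(3,1),(1,3)\}$ misses $R_{2,2}$, while $D_2^+=\{(3,3)\}$ meets it in $\delta_{2,2}(A)=1$ cell.
\end{example}

\subsection{The bijection and the Cauchy identity}\label{SecConsequences}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Let $\RSK(A)=(P,Q)$.
A subset of $[n]\times[m]$ lies in $\lambda$ if and only if it misses $R_{a,b}$ for every cell $(a,b)$ of $[n]\times[m]$ outside $\lambda$.
By Proposition~\ref{PropCorner}, $\supp(A)$ misses $R_{a,b}$ if and only if every $D_r^+$ does.
In view of \eqref{EqAdmissible}, we have $A\in\mathcal B_\lambda$ if and only if $(P,Q)\in\mathcal G_\lambda$.
As RSK is a bijection, this proves the theorem.
\end{proof}

To express the generating function in key polynomials, we need to know that strictified bounds are keys.
This is shown in \cite[Section~3.1]{Pena} by commuting parking moves.
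We use instead the usual criterion for a parking space to be occupied.

\begin{lemma}\label{LemNested}
If $\alpha\in\Comp(\lambda)$, then $\str(B_+^\lambda(\alpha))=K(\alpha^\lambda)$ for a unique $\alpha^\lambda\in\mathbb N^m$.
\end{lemma}

\begin{proof}
Let $f=\str(g)$, so that $f_s=\min_{k\le s}(g_k-s+k)$.
We claim that an integer $h$ occurs in $f$ if and only if, for some integer $t\ge h$, at least $t-h+1$ terms of $g$ lie in the interval $[h,t]$.

If $h=f_s=g_k-s+k$ with $k\le s$, take $t=g_k$ and the terms $g_k,\dots,g_s$.
Conversely, suppose that $g_k,\dots,g_s$ lie in $[h,t]$ and that $s-k\ge t-h$.
Then $f_s\le h$, so there is a least $i\le s$ with $f_i\le h$.
We have $g_i\ge h$, and $f_{i-1}-1\ge h$ if $i>1$, so $f_i=h$.

The criterion remains satisfied when terms are added to $g$.
Each column of $B_+^\lambda(\alpha)$ contains the next one as a multiset, so each strictified column contains the next one.
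For $\alpha\in\Comp(\lambda)$ these columns are subsets of $[m]$, and hence they form a key with entries in $[m]$.
\end{proof}

\begin{corollary}[\cite{FKM,Pena}]
The identity \eqref{EqCauchy} holds.
\end{corollary}

\begin{proof}
The left side is the sum of $\prod_{i,j}(x_iy_j)^{A_{ij}}=x^Qy^P$ over $A\in\mathcal B_\lambda$.
By Theorem~\ref{ThmMain}, it is the sum of $x^Qy^P$ over $\mathcal G_\lambda$.
For $\alpha\in\Comp(\lambda)$, the sets $\mathcal S(\alpha)$ and $\mathcal S^\lambda(\alpha)$ have generating functions $\hat K_\alpha(x)$ and $K_{\alpha^\lambda}(y)$, by \eqref{EqAtoms}, \eqref{EqStr}, and Lemma~\ref{LemNested}.
\end{proof}

\section{Skew Ferrers shapes and left keys}\label{SecSkew}

For completeness, we carry out Pena's reduction of the skew case \cite[Section~5]{Pena}.
Let $\mu\subseteq\lambda$ be a partition and put $\mu^\vee=(m-\mu_n,\dots,m-\mu_1)$.
Define $D_r^-(P,Q)$ like $D_r^+(P,Q)$, with left keys in place of right keys.

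\begin{proposition}\label{PropSkew}
If $\RSK(A)=(P,Q)$, the following are equivalent:
\begin{enumerate}
\item $\supp(A)\subseteq\lambda/\mu$;
\item $(P,Q)\in\mathcal G_\lambda$ and $(\ev_m(P),\ev_n(Q))\in\mathcal G_{\mu^\vee}$;
\item $D_r^+(P,Q)\subseteq\lambda$ and $D_r^-(P,Q)\cap\mu=\varnothing$ for all $r\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
A subset of $[n]\times[m]$ misses $\mu$ if and only if its rotation by $180^\circ$ lies in $\mu^\vee$.
Thus (1) says that $A\in\mathcal B_\lambda$ and $A^\circ\in\mathcal B_{\mu^\vee}$, which is (2) by Theorem~\ref{ThmMain} and (F5).
By \eqref{EqEvKeys}, the set $D_r^+(\ev_m(P),\ev_n(Q))$ is the rotation of $D_r^-(P,Q)$.
So (2) and (3) are equivalent by \eqref{EqAdmissible}.
\end{proof}

When $\omega\alpha\in\Comp(\mu^\vee)$, set $\alpha_\mu=\omega\bigl((\omega\alpha)^{\mu^\vee}\bigr)$.
Define also
\[
\mathcal A_{\alpha,\beta}(x)=\sum_{\substack{K_-(Q)=K(\alpha)\\K_+(Q)=K(\beta)}}x^Q,
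\qquad
K_{\gamma,\eta}(y)=\sum_{\substack{K_-(P)\ge K(\gamma)\\K_+(P)\le K(\eta)}}y^P,
\]
where $\alpha^+=\beta^+$, $\gamma^+=\eta^+$, and the sums run over $\Tab_{[n]}(\alpha^+)$ and $\Tab_{[m]}(\gamma^+)$, respectively.

\begin{corollary}[\cite{Pena}]
We have
\[
\prod_{(i,j)\in\lambda/\mu}\frac1{1-x_iy_j}
=\sum_{\alpha,\beta}\mathcal A_{\alpha,\beta}(x)\,K_{\alpha_\mu,\beta^\lambda}(y),
\]
summed over the $\alpha,\beta\in\mathbb N^n$ with $\alpha^+=\beta^+$, $\omega\alpha\in\Comp(\mu^\vee)$, and $\beta\in\Comp(\lambda)$.
\end{corollary}

\begin{proof}
Fix $Q$ with $K_-(Q)=K(\alpha)$ and $K_+(Q)=K(\beta)$, and let $P$ have the same shape, with $K_-(P)=K(\gamma)$.
By \eqref{EqEvKeys}, \eqref{EqStr}, and Lemma~\ref{LemNested}, condition (2) of Proposition~\ref{PropSkew} holds exactly when $\beta\in\Comp(\lambda)$, $\omega\alpha\in\Comp(\mu^\vee)$, and
\[
K_+(P)\le K(\beta^\lambda),\qquad K(\omega\gamma)\le K(\omega(\alpha_\mu)).
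\]
Complementing the letters reverses the entrywise order on columns, so the last inequality means $K(\gamma)\ge K(\alpha_\mu)$.
Summing $x^Qy^P$ over these pairs gives the identity.
\end{proof}

Since $K_-(T)\le K_+(T)$ for every tableau $T$ \cite{LS}, a term vanishes unless $K(\alpha)\le K(\beta)$ and $K(\alpha_\mu)\le K(\beta^\lambda)$.
Imposing these two conditions gives the index set used in \cite{Pena}.

\section{Special cases and comparison with earlier proofs}\label{SecComparison}

\subsection{The proof by single insertions}

The argument of \cite[Section~3.3]{Pena} rests on three propositions about one step of RSK.
They show that an admissible biletter preserves admissibility, that an inadmissible pair stays inadmissible, and that an inadmissible biletter destroys admissibility.
The first two are each divided into three cases, according to the position of a column relative to the new cell.
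The argument also imports a rule for the change in $K_+(Q)$ and a procedure for rerouting decreasing subwords along an insertion path \cite[Propositions~39 and~46]{LP}.

Lemma~\ref{LemStrip} and Proposition~\ref{PropCorner} take the place of these five results.
We never determine how a key changes under insertion, the partition $\lambda$ plays no role in Section~\ref{SecCore}, and one equality gives both implications.
What makes this possible is the symmetry (F4), which lets us enlarge the matrix without moving any entry of $P$.

\subsection{Staircases}

For $m=n$ and $\lambda=(n,n-1,\dots,1)$, we have $B_+^\lambda(\alpha)=K(\omega\alpha)$.
Theorem~\ref{ThmMain} then becomes the staircase theorem of \cite{Lascoux,AE,CK,LP}, which is thus obtained without crystals, skyline fillings, or induction on the biword.

The staircase already contains the whole difficulty.
Indeed, the increasing maps
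\[
\varphi(i)=i+m-\lambda_i,\qquad\psi(j)=j+|\{i\in[n]:\lambda_i<j\}|
\]
take values in $[m+n]$, and $j\le\lambda_i$ if and only if $\varphi(i)+\psi(j)\le m+n+1$.
As RSK and keys commute with increasing relabelings, \eqref{EqAdmissible} shows that Theorem~\ref{ThmMain} is equivalent to its staircase case.
We have made no use of this reduction or of the staircase theorem.

\subsection{Longer antidiagonals}

Theorem~\ref{ThmMain} uses Proposition~\ref{PropCorner} only to decide when $\delta_{a,b}(A)=0$.
More generally, for any function $\rho:[n]\times[m]\to\mathbb N$, the matrices with $\delta_{a,b}(A)\le\rho(a,b)$ for all $(a,b)$ have generating function
\[
\sum_{\alpha,\beta}\hat K_\alpha(x)\hat K_\beta(y).
\]
Here the sum runs over the $\alpha\in\mathbb N^n$ and $\beta\in\mathbb N^m$ such that $\alpha^+=\beta^+$ and
\[
|D_r^+(K(\beta),K(\alpha))\cap R_{a,b}|\le\rho(a,b)\qquad\text{for all }r,a,b.
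\]
This follows from Proposition~\ref{PropCorner} and \eqref{EqAtoms} by grouping the pairs $(P,Q)$ according to their right keys.

\begin{thebibliography}{99}

\bibitem{AE}
O.~Azenhas and A.~Emami,
\emph{An analogue of the Robinson--Schensted--Knuth correspondence and non-symmetric Cauchy kernels for truncated staircases},
European J. Combin. \textbf{46} (2015), 16--44.

\bibitem{AGL}
O.~Azenhas, T.~Gobet, and C.~Lecouvey,
\emph{Non symmetric Cauchy kernel, crystals and last passage percolation},
Tunis. J. Math. \textbf{6} (2024), 249--297.

\bibitem{CK}
S.-I.~Choi and J.-H.~Kwon,
\emph{Lakshmibai--Seshadri paths and non-symmetric Cauchy identity},
Algebr. Represent. Theory \textbf{21} (2018), 1381--1394.

\bibitem{FKM}
E.~Feigin, A.~Khoroshkin, and I.~Makedonskyi,
\emph{Cauchy identities for staircase matrices},
J. Lond. Math. Soc. \textbf{114} (2026), e70680.

\bibitem{FL}
A.~M.~Fu and A.~Lascoux,
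\emph{Non-symmetric Cauchy kernels for the classical groups},
J. Combin. Theory Ser. A \textbf{116} (2009), 903--917.

\bibitem{Fulton}
W.~Fulton,
\emph{Young Tableaux},
London Math. Soc. Student Texts 35, Cambridge University Press, 1997.

\bibitem{KM}
A.~Khoroshkin and I.~Makedonskyi,
\emph{Bubble sort and Howe duality for staircase matrices},
arXiv:2502.21184 (2025).

\bibitem{Knuth}
D.~E.~Knuth,
\emph{Permutations, matrices, and generalized Young tableaux},
Pacific J. Math. \textbf{34} (1970), 709--727.

\bibitem{LP}
L.~Lapointe and L.~Pena,
\emph{A new characterization of right keys, and the $m$-symmetric Schur functions at $t=0$},
arXiv:2608.13276 (2026).

\bibitem{Lascoux}
A.~Lascoux,
\emph{Double crystal graphs},
in Studies in Memory of Issai Schur, Progr. Math. 210, Birkh\"auser, 2003, 95--114.

\bibitem{LS}
A.~Lascoux and M.-P.~Sch\"utzenberger,
\emph{Keys \& standard bases},
in Invariant Theory and Tableaux, IMA Vol. Math. Appl. 19, Springer, 1990, 125--144.

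\bibitem{Mason}
S.~Mason,
\emph{A decomposition of Schur functions and an analogue of the Robinson--Schensted--Knuth algorithm},
S\'em. Lothar. Combin. \textbf{57} (2008), Article B57e.

\bibitem{Pena}
L.~Pena,
\emph{Cauchy identities for skew Ferrers shapes via RSK and keys},
arXiv:2609.15852 (2026).

\bibitem{Schensted}
C.~Schensted,
\emph{Longest increasing and decreasing subsequences},
Canad. J. Math. \textbf{13} (1961), 179--191.

\end{thebibliography}

\end{document}
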